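\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{Non-monotonic diffusion in the L\'evy kicked rotor at arbitrary kick strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom-optics rotor with L\'evy waiting times between its kicks has been observed to diffuse fastest at an intermediate value of the L\'evy exponent $\alpha$. The existing explanation rests on a random-phase approximation. In this work, non-monotonicity is proved for the microscopic model, for every kick strength $K\neq0$ and almost every scaled Planck constant. For all $\alpha>1$, the growth rate of $\langle p^2\rangle$ is at least $K^2(\alpha-1)/[2\alpha(\alpha+2)]$, and it exceeds this value by at most a constant times a power of $\ln(\alpha+2)$. For weak kicks the rate is obtained exactly, as the harmonic mean of the power spectrum of the kick sequence. The classical rotor is shown to be non-monotonic too, whenever it has a rotational invariant circle.
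\end{abstract}
\maketitle

The kicked rotor is the standard example of a chaotic system whose transport is changed by quantization. Its classical momentum diffuses when the kicks are strong, whereas quantum interference arrests the growth of energy \cite{casati,fishman}, as seen with cold atoms \cite{moore}. Rigorous results have come more slowly. Bourgain proved localization for weak kicks \cite{bourgain}. Shi and Wen recently proved it at all couplings for a nearest-neighbour version of the associated tight-binding model \cite{shi}.

Noise restores transport. Physical arguments give a diffusion coefficient proportional to the rate of decoherence when the noise is weak \cite{ott,cohen}, and they have been extended to noise with L\'evy statistics \cite{lutz,sarkar}. Paul \emph{et al.} \cite{paul} found, in experiment and simulation, that a rotor with L\'evy waiting times between kicks diffuses fastest at a finite exponent $\alpha_c$. Their random-phase calculation gives $D\propto-1/\alpha+1/(1+\alpha/\alpha_0)$, where $\alpha_0>0$ is set by the break time. This expression is uncontrolled, and it is negative near $\alpha=1$. Proofs of noise-induced diffusion exist for lattice particles in a fluctuating potential or a heat bath \cite{schenker}. They do not cover a single random clock shared by all momenta.

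In this work, the diffusion rate of the L\'evy kicked rotor is bounded from both sides, at every kick strength and with no assumption about phases or localization. The bounds fix its dependence on $\alpha$ up to a logarithmic factor and prove that it is non-monotonic. The lower bound becomes an exact formula for weak kicks.

We consider the Hamiltonian
\begin{equation}
\widehat H=\widehat p^{\,2}/2+K\cos\widehat x\sum_n(1-g_n)\,\delta(t-n),\qquad[\widehat x,\widehat p\,]=i\hbar ,
\end{equation}
where $g_n\in\{0,1\}$ and $K\ne0$, and we put $k=K/\hbar$. The first kick is at $t=0$. The waiting times $\tau_1,\tau_2,\dots$ between kicks are independent and follow the Yule--Simon law used in the experiments \cite{sarkar},
\begin{equation}
w(\tau)=\alpha\int_0^1q^{\tau-1}(1-q)^{\alpha}\,dq\ \sim\ \tau^{-1-\alpha},\qquad
w(1)=\frac{\alpha}{\alpha+1},\qquad\bar\tau=\frac{\alpha}{\alpha-1},\qquad\alpha>1 .
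\label{w}
\end{equation}
The atoms start in a mixture of plane waves whose momentum is uniformly distributed modulo $2\pi$. With $\mathbb E$ denoting the noise average, $D_-$ and $D_+$ are the lower and upper limits of
\[
t^{-1}\,\mathbb E\,\langle[\widehat p(t)-\widehat p(0)]^2\rangle\qquad(t\to\infty).
\]
In this convention the quasilinear rate is $K^2/2$. We call $\hbar$ \emph{Diophantine} if $|1-e^{im\hbar}|\ge c|m|^{-\kappa}$ for some $c,\kappa>0$ and all integers $m\ne0$. Almost every $\hbar$ has this property. Below, $C$, $c$ and $A$ are positive constants that may change from line to line. They may depend on $K$ and $\hbar$, but not on $\alpha$ unless stated. A long bar denotes an average over the circle.

The dynamics is analysed in the Heisenberg picture. An operator $u$ is described by the matrix elements $u(m,p)=\langle p+m\hbar/2|u|p-m\hbar/2\rangle$, and we call $u(m,\cdot)$ its row $m$. The operators that we need are $2\pi$-periodic in $p$. They form a Hilbert space with $\|u\|^2=\sum_m\overline{|u(m,p)|^2}$, which is the mean of $u^\dagger u$ in the initial state. One period of free motion and one kick act on this space by the unitary maps
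\begin{equation}
(Fu)(m,p)=e^{imp}u(m,p),\qquad V=e^{ikB},\qquad B=[\cos\widehat x,\,\cdot\,]=\tfrac12\nabla_m\nabla_p .
\end{equation}
Here $\nabla_mu=u(m+1,p)-u(m-1,p)$ and $\nabla_pu=u(m,p+\hbar/2)-u(m,p-\hbar/2)$, so that $\|B\|\le2$. The normalized force $j=\sqrt2\sin\widehat x$ lives on rows $\pm1$ and satisfies $\|j\|=1$, $Bj=0$ and $Vj=j$. The momentum gained in $n$ kicks is $K\Delta_n/\sqrt2$, where
\begin{equation}
\Delta_n=\sum_{i=0}^{n-1}Y_ij,\qquad Y_0=1,\qquad Y_i=VF^{\tau_1}\cdots VF^{\tau_i}.
\label{Delta}
\end{equation}

The noise enters through $\varphi(\theta)=\mathbb Ee^{i\tau\theta}$ and $\Gamma=(1-|\varphi|^2)^{1/2}$. Let $\Phi$ and $\Gamma$ also denote multiplication by $\varphi(mp)$ and $\Gamma(mp)$, and set $P=V\Phi$. We shall use the inequalities
\begin{equation}
|1-\varphi|^2\le(\alpha+2)\Gamma^2,\qquad\alpha|e^{i\theta}-\varphi|^2\le\Gamma^2\le4/\alpha .
\label{scalar}
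\end{equation}
The last two hold because $\Gamma^2$ is the variance of $e^{i\tau\theta}$, a variable that equals $e^{i\theta}$ with probability at least $\alpha/(\alpha+1)$. For the first, put $s=\Gamma^2/|1-\varphi|^2$ and note that $1/(1+s)=|1-\varphi|^2/[2\,\mathrm{Re}(1-\varphi)]$ is convex in $\varphi$. Equation (\ref{w}) is a mixture of geometric laws $(1-q)q^{\tau-1}$, each with $s\equiv q$, and the mixing density is $\alpha(1-q)^{\alpha-1}$. The Jensen and Cauchy--Schwarz inequalities give
\[
\frac{s}{1+s}\ge\mathbb E\frac q{1+q}\ge\frac{(\mathbb Eq)^2}{\mathbb E(q+q^2)}=\frac{\alpha+2}{(\alpha+1)(\alpha+4)}\ge\frac1{\alpha+3},
\]
that is, $s\ge1/(\alpha+2)$.

Let $u_n=\mathbb E\Delta_n=\sum_{i<n}P^ij$. We have $\Delta_{n+1}=j+VF^{\tau_1}\Delta_n'$, where $\Delta_n'$ is a copy of $\Delta_n$ independent of $\tau_1$. Induction on $n$ then gives two exact expressions,
\begin{equation}
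\mathbb E\|\Delta_n\|^2=\|u_n\|^2+\sum_{i<n}\|\Gamma u_i\|^2=\sum_{i=1}^n\bigl(2\,\mathrm{Re}\langle j,u_i\rangle-\|j\|^2\bigr).
\label{exact}
\end{equation}
They remain true if $j$ is replaced by any other source $f$. Let $\sigma_\mp^2$ be the lower and upper limits of $\mathbb E\|\Delta_n\|^2/n$. Appendix~\ref{time} shows that, whenever $\sigma_+<\infty$,
\begin{equation}
D_\pm=\frac{K^2}{2}\Bigl(1-\frac1\alpha\Bigr)\sigma_\pm^2 .
\label{conv}
\end{equation}

The lower bound comes from the fact that a kick does not change the force. Since $Vj=j$,
\[
\langle j,(1-\Phi)u_i\rangle=\langle j,(1-P)u_i\rangle=1-\langle j,P^ij\rangle .
\]
The left side has modulus at most $R^{1/2}\|\Gamma u_i\|$, where $R=\overline{1/s}$. Averaging over $1\le i\le n$ and using Eq.~(\ref{exact}), we find
\[
\bigl|1-\langle j,Pu_n\rangle/n\bigr|^2\le R\;\mathbb E\|\Delta_n\|^2/n .
\]
If $\sigma_+<\infty$, then $\|u_n\|=O(\sqrt n)$ and so $\sigma_-^2\ge1/R$. Thus
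\begin{equation}
D_-\ge\frac{K^2}2H(\alpha),\qquad
H(\alpha)=\Bigl(1-\frac1\alpha\Bigr)\left[\int_0^{2\pi}\frac{|1-\varphi|^2}{1-|\varphi|^2}\,\frac{d\theta}{2\pi}\right]^{-1}.
\label{lower}
\end{equation}
We already know that $R\le\alpha+2$. Moreover, $s$ is the boundary value of the positive harmonic function $\mathrm{Re}[(1+\mathbb Ez^\tau)/(1-\mathbb Ez^\tau)]$. Its boundary measure has total mass $1$ and an atom of mass $1/\bar\tau$ at $z=1$. Hence $\overline{s}\le1/\alpha$ and $R\ge\alpha$, so that
\begin{equation}
\frac{\alpha-1}{\alpha(\alpha+2)}\le H(\alpha)\le\frac{\alpha-1}{\alpha^2}.
\label{H}
\end{equation}

The upper bound uses a dual norm, in the spirit of Kipnis and Varadhan \cite{kv}. Put $[u]=\|\Gamma u\|+\|(1-P)u\|$, and let $\|f\|_*$ be the least constant such that $|\langle f,u\rangle|\le\|f\|_*[u]$ for all $u$. Taking $u=f$ shows that $\|f\|\le3\|f\|_*$.

For the source $f$ we have $\|(1-P)u_i\|\le2\|f\|$. By Eq.~(\ref{exact}), $S=\mathbb E\|\Delta_n\|^2/n$ then obeys $S\le2\|f\|_*(\sqrt S+6\|f\|_*)$, and so $\sqrt S\le5\|f\|_*$. For the source $(1-P)h$ we have $u_i=h-P^ih$ and $\sum_i\|\Gamma P^ih\|^2\le\|h\|^2$, and so $\sqrt S\to\|\Gamma h\|$. As $\Delta_n$ is linear in the source, every trial operator $h$ gives
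\begin{equation}
\sigma_+\le\|\Gamma h\|+5\,\|j-(1-P)h\|_* .
\label{var}
\end{equation}
The identities $V^{-1}u=\Phi u+V^{-1}(1-P)u$ and $(1-V)u=(1-P)u+V(\Phi-1)u$, together with Eq.~(\ref{scalar}), also give
\begin{equation}
\|\Gamma V^{-1}u\|\le[u],\qquad\|(1-F)u\|+\|(1-V)u\|\le5\sqrt\alpha\,[u].
\label{control}
\end{equation}

We now compare with periodic kicking. Write
\[
j-(1-P)h=j-(1-VF)h+V(\Phi-F)h .
\]
By Eqs.~(\ref{scalar}) and (\ref{control}), the last term has dual norm at most $\|h\|/\sqrt\alpha$, while $\|\Gamma h\|\le2\|h\|/\sqrt\alpha$. Therefore
\begin{equation}
\sigma_+\le\frac{7\|h\|}{\sqrt\alpha}+5\,\|j-(1-VF)h\|_* .
\label{var2}
\end{equation}
Let $\Delta^0_n$ be Eq.~(\ref{Delta}) with all $\tau_i=1$, and choose $h=T^{-1}\sum_{n<T}\Delta_n^0$. Then $j-(1-VF)h=\Delta_T^0/T$. For Diophantine $\hbar$ and every $K$, Appendices~\ref{residual} and \ref{periodic} prove that
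\begin{equation}
\|\Delta_T^0\|\le C\ln^A(T+2),\qquad\|\Delta_T^0\|_*\le C\sqrt\alpha\,\ln^A(T+2).
\label{input}
\end{equation}
The choice $T=\lceil\alpha\rceil$ gives $\sigma_+^2\le C\alpha^{-1}\ln^A(\alpha+2)$. Combining this with Eqs.~(\ref{conv})--(\ref{H}) yields the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $K\neq0$ and let $\hbar$ be Diophantine. There are constants $C$ and $A$ such that, for all $\alpha>1$,}
\begin{equation}
\frac{K^2}{2}\,\frac{\alpha-1}{\alpha(\alpha+2)}\ \le\ \frac{K^2}2H(\alpha)\ \le\ D_-\ \le\ D_+\ \le\ C\,\frac{\alpha-1}{\alpha^2}\,\ln^A(\alpha+2).
\label{main}
\end{equation}
\emph{In particular, $D_-\ge K^2/15$ at $\alpha=3$, while $D_+\to0$ both as $\alpha\to1$ and as $\alpha\to\infty$.}
\medskip

This result has a simple reading. The factor $(\alpha-1)/\alpha^2$ is the fraction of kicks applied, $1-1/\alpha$, times the fraction missed, $1/\alpha$. Applied kicks are needed to transfer momentum, and missed kicks are needed to break localization.

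The theorem covers the nominal parameters $K=6$, $\hbar=2$ of Ref.~\cite{paul}, since $\pi$ is not a Liouville number \cite{mahler}. It also covers a Maxwell--Boltzmann cloud of any width. The mean square displacement is a nonnegative $2\pi$-periodic function of the initial momentum, and a Gaussian density reduced modulo $2\pi$ lies between two positive constants. These constants multiply the two sides of Eq.~(\ref{main}). Some condition on $\hbar$ is necessary: for $\hbar\in2\pi\mathbb Z$ we have $B=0$ and $\mathbb E\|\Delta_n\|^2=n$, so that $D_\pm=K^2(1-1/\alpha)/2$ is monotonic.

We turn next to weak kicks, where the lower bound is attained.

\medskip\noindent\textbf{Theorem 2.} \emph{If $\hbar/2\pi$ is irrational, then $2D_\pm/K^2\to H(\alpha)$ as $k\to0$, uniformly on bounded intervals of $\alpha$.}
\medskip

In the proof, constants may depend on an upper bound for $\alpha$, but not on $k$. For $|k|\le\pi/2$ we have $\|kBu\|\le\frac\pi2\|(1-V)u\|$. Equation (\ref{control}) then gives, for any operators $a$ and $b$,
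\begin{equation}
\|V(kBa+\Gamma b)\|_*\le C\|a\|+\|b\| .
\label{small}
\end{equation}
Take a real $\rho\in L^2$ that vanishes for $|p|<\eta$ and is such that $1-\rho$ lies in the range of $\nabla_p$. Then $(1-\rho)j=-iBd$ for an operator $d$ supported on row $0$. Choose $h=d/k+y$ with $y=\rho j/(1-\varphi(mp))$. Since $\Phi d=d$ and $\Gamma d=0$, we have $\|\Gamma h\|^2=\overline{\rho^2s}$. Expanding $V^{-1}$ gives
\[
V^{-1}\bigl[j-(1-P)h\bigr]=ikB\Bigl[\tfrac12(1+\rho s)j+z+O(k)\Bigr],\qquad
z=\frac i2\,\rho j\;\mathrm{Im}\frac{1+\varphi(mp)}{1-\varphi(mp)} .
\]

The operator $z$ is even in $m$, so $Bz$ lives on rows $\pm2$. There $\Gamma$ vanishes only at $p\in\pi\mathbb Z$. Split off the part of $z$ near $p\in\pm\hbar/2+\pi\mathbb Z$, which can be given arbitrarily small norm. The rest of $kBz$ equals $\Gamma b$ with $\|b\|=O(k)$. Since $Bj=0$, Eqs.~(\ref{var}) and (\ref{small}) give, for any constant $c_0$,
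\begin{equation}
\limsup_{k\to0}\sigma_+\le\bigl(\overline{\rho^2s}\bigr)^{1/2}+C\,\bigl(\overline{|\rho s-c_0|^2}\bigr)^{1/2}.
\label{wk}
\end{equation}

Let $\rho_\eta=c_0/s$ for $|p|\geq\eta$ and $\rho_\eta=0$ otherwise, with $c_0$ fixed by $\overline{\rho_\eta}=1$. Admissible functions $\rho$ approximate $\rho_\eta$ in $L^2$. Indeed, every trigonometric polynomial of zero mean is in the range of $\nabla_p$. Adding a further element of that range moves the approximation error from $|p|<\eta$ to $|p-\hbar|<\eta$, a disjoint interval for small $\eta$. As $s$ is bounded on $|p|\ge\eta$, Eq.~(\ref{wk}) holds with $\rho=\rho_\eta$. When $\eta\to0$, its right side tends to $R^{-1/2}$, which matches Eq.~(\ref{lower}). The same $\rho$ and $d$ serve for all nearby values of $\alpha$, also at the end point $\alpha=1$. This gives the uniformity and proves the theorem.

Physically, $(1-1/\alpha)s(\theta)$ is the continuous part of the power spectrum of the kick sequence. It sets the rate of transitions between neighbouring momenta. These transitions act in series, and hence $H$ is a harmonic mean. The left side of Eq.~(\ref{H}) reaches $1-\sqrt3/2$ at $\alpha=1+\sqrt3$. Comparison with the right side places every maximum point of $H$ in the range
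\begin{equation}
1.18<\alpha_c<6.3 .
\end{equation}
For weak kicks, therefore, the optimum over any fixed bounded range of $\alpha$ containing this interval approaches values that are independent of $K$ and $\hbar$. The maps $F$ and $V$ depend only on $k$ and on $\hbar$ modulo $4\pi$, so this regime includes rotors with $K\gg1$.

Finally, consider the classical rotor, with $x$ also uniformly distributed. Equations (\ref{Delta})--(\ref{var2}) hold unchanged for functions on the torus, with $Fu=u(x+p,p)$ and $Vu=u(x,p+K\sin x)$. Suppose that the periodically kicked map has a rotational invariant circle, as it does for small $K$ \cite{moser}. The translates of this circle by $2\pi$ cut phase space into invariant bands, labelled by an integer $I$. The bounded periodic function $h=\sqrt2(2\pi I-p)/K$ solves $(1-VF)h=j$ exactly, and Eq.~(\ref{var2}) gives Eq.~(\ref{main}) without the logarithm. So the effect is not exclusively quantum. The quantum rotor, however, shows it with no restriction on $K$.

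In summary, the diffusion rate of the L\'evy kicked rotor is proved to be non-monotonic in $\alpha$ for every kick strength and almost every $\hbar$. It is of order $(\alpha-1)/\alpha^2$ up to a logarithmic factor, and it approaches $K^2H(\alpha)/2$ for weak kicks. The present bounds do not show that $D_-=D_+$ at fixed $K$, or that the maximum is unique. They also leave open the linear growth of $\alpha_c$ at large $K/\hbar$ proposed in Ref.~\cite{paul}.

\appendix
\section{From kick number to time}\label{time}

Suppose that $\mathbb E\|\Delta_n\|^2\le Cn$. Constants here may depend on $\alpha$. The number of kicks up to time $t$ is the stopping time $N=\min\{n:\tau_1+\dots+\tau_n>t\}\le t+1$. For $n=\lfloor t/\bar\tau\rfloor$, the law of large numbers and bounded convergence give $\mathbb E|N-n|^2=o(t^2)$.

Put $h=L^{-1}\sum_{i=1}^Lu_i$, so that $(1-P)h=j-Pu_L/L$. Equation (\ref{exact}) gives $\|h\|^2\le CL$, $\|u_L\|^2\le CL$ and $\|\Gamma h\|\le C$. Now write
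\[
Y_ij=(Y_ih-Y_{i+1}h)+(Y_{i+1}h-Y_iPh)+Y_iPu_L/L .
\]
The first terms telescope. The second are martingale differences of conditional variance $\|\Gamma h\|^2$. Summing between $n$ and $N$, we obtain
\[
\mathbb E\|\Delta_N-\Delta_n\|^2\le C\bigl(L+\mathbb E|N-n|+\mathbb E|N-n|^2/L\bigr).
\]
Taking $L=\lceil\delta t\rceil$ with $\delta$ arbitrarily small shows that this is $o(t)$, which proves Eq.~(\ref{conv}).

\section{The residual of the trial operator}\label{residual}

The difficulty in Eq.~(\ref{input}) is that the noise does not damp matrix elements with $mp\in2\pi\mathbb Z$. We show that the kicks couple them to damped elements.

\emph{Control of $Bu$.} For $k\neq0$ and irrational $\hbar/2\pi$, we claim that
\begin{equation}
\|Bu\|\le C\bigl(\|(1-F)u\|+\|(1-V)u\|\bigr).
\label{coercive}
\end{equation}
We use an inequality of Ingham type \cite{ingham}. Let $e^{i\eta}$ be a shift operator and let $\Psi\ge0$ be a nonzero continuous function on the circle. Call a set $L$-sparse if no two of its points are related by a nonzero number of shifts at most $L$. Then, for $L$ large enough,
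\begin{equation}
\|f\|^2\le C\langle f,\Psi(\eta)f\rangle\quad\text{if $f$ is supported on a union of two $L$-sparse sets.}
\label{sparse}
\end{equation}
Indeed, the Fourier coefficients satisfy $g=\widehat\Psi_0-\max_{l\ne0}|\widehat\Psi_l|>0$. Approximate $\Psi$ uniformly within $g/4$ by a trigonometric polynomial of degree at most $L/2$. This polynomial couples each point of the support to at most one other point. Hence the quadratic form is at least $g\|f\|^2/4$.

Let $r$ be the part of $u$ on the set where $mp$ is within $\delta$ of $2\pi\mathbb Z$. Since $\|u-r\|\le C_\delta\|(1-F)u\|$, it is enough to prove $\|Br\|\le C\|(1-V)r\|$ for one small $\delta$.

Write the shifts $m\to m+1$ and $p\to p+\hbar/2$ as $e^{i\xi}$ and $e^{i\eta}$, so that $B=-2\sin\xi\sin\eta$. Let $0\le\psi\le1$ be continuous, nonzero and supported where $|\sin|\le\pi/(2|k|)$. On the support of $\psi(\xi)$ or $\psi(\eta)$ we have $|kB|\le\pi$. Therefore
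\begin{equation}
\|\psi(\xi)Br\|+\|\psi(\eta)Br\|\le C\|(1-V)r\| .
\label{strips}
\end{equation}
Fix $L$ so that Eq.~(\ref{sparse}) holds for both $\Psi=\psi^2$ and $\Psi=\psi^2\sin^2$.

Call row $m$ \emph{flat} if $ml\hbar/2$ is within $2\delta$ of $2\pi\mathbb Z$ for some $1\le l\le L$. On any other row, the support of $r$ is $L$-sparse in $p$. For small $\delta$, the flat rows are themselves $L$-sparse. Otherwise, two of them would place a number $(m-m')ll'\hbar/2$ within $4L\delta$ of $2\pi\mathbb Z$, with $0<|m-m'|ll'\le L^3$.

Split $Br=\zeta_1+\zeta_2$, where $\zeta_1$ lives on the rows adjacent to flat rows and $\zeta_2$ on the rest. On each row of $\zeta_2$, apply Eq.~(\ref{sparse}) to $\nabla_mr$ with $\Psi=\psi^2\sin^2$. This gives $\|\zeta_2\|\le C\|\psi(\eta)Br\|$. Next apply Eq.~(\ref{sparse}) in the $m$ direction with $\Psi=\psi^2$. This gives
\[
\|\zeta_1\|\le C\|\psi(\xi)\zeta_1\|\le C\bigl(\|\psi(\xi)Br\|+\|\zeta_2\|\bigr).
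\]
With Eq.~(\ref{strips}), the claim follows.

\emph{Control of single rows.} Put $\|u\|_B=\|(1-F)u\|+\|Bu\|$. Equations (\ref{control}) and (\ref{coercive}) give $\|u\|_B\le C\sqrt\alpha\,[u]$. Let $d=\nabla_pu$ and
\[
e(p)^2=\sum_m\Bigl(|Bu(m,p)|^2+\sum_\pm|(1-F)u(m,p\pm\hbar/2)|^2\Bigr),
\]
so that $\overline{e^2}\le2\|u\|_B^2$. Since $\nabla_md=2Bu$, any $m'$ of the same parity as $m$ satisfies
\[
|d(m,p)|\le e(p)\Bigl(2|m-m'|^{1/2}+\sum_\pm\bigl|1-e^{im'(p\pm\hbar/2)}\bigr|^{-1}\Bigr).
\]
Let $\varrho(p)$ be the smaller of the distances of $p\pm\hbar/2$ from $\pi\mathbb Z$. If $\varrho$ exceeds a small constant, take $m'=1$ or $2$. Otherwise take $m'$ within $4$ of $\varrho^{-2/3}$. The point close to $\pi\mathbb Z$ then contributes at most $C\varrho^{-1/3}$. The other point is at distance at least $c$ from $\pi\mathbb Z$, so it contributes at most $C$ for one of two successive choices of $m'$. Thus $|d(m,p)|\le C(|m|^{1/2}+\varrho^{-1/3})e(p)$, and $\varrho^{-1/3}$ is square integrable.

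Subtracting the values of $(1-F)u$ at $p$ and $p+\hbar$ also shows that
\[
|1-e^{im\hbar}|\,|u(m,p)|\le|(1-F)u(m,p)|+|(1-F)u(m,p+\hbar)|+2|d(m,p+\hbar/2)| .
\]
For Diophantine $\hbar$, we conclude that
\begin{equation}
\overline{|\nabla_pu(0,p)|}\le C\|u\|_B,\qquad\overline{|u(m,p)|}\le C|m|^{\kappa+1}\|u\|_B\quad(m\ne0).
\label{rows}
\end{equation}

\emph{Proof of Eq.~(\ref{input}).} Let $U$ be the Floquet operator of the periodic rotor, so that $K\Delta^0_T/\sqrt2=U^{-T}\widehat pU^T-\widehat p$. Put $a_l=\sup_p|\langle p+l\hbar|U^T|p\rangle|$. By Eq.~(\ref{polylog}) below, every moment $\sum_l|l|^ba_l$ is at most $C\ln^A(T+2)$, with $C$ and $A$ depending on $b$. Also,
\[
\sup_p|\Delta_T^0(m,p)|\le C\sum_l|l|\,a_la_{l-m}.
\]
This proves the first half of Eq.~(\ref{input}). With Eq.~(\ref{rows}), it bounds the contribution of the rows $m\neq0$ to $\langle\Delta_T^0,u\rangle$ by $C\ln^A(T+2)\|u\|_B$.

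Row $0$ is a constant multiple of $\sum_ll\pi_l(p)$, where $\pi_l(p)=|\langle p+l\hbar|U^T|p\rangle|^2$. Its mean vanishes, because $F$ and $V$ preserve the mean of row $0$. Consider the net flux through a bond,
\[
J(p)=\sum_{l>0}\Bigl[\sum_{i=0}^{l-1}\pi_l(p-i\hbar)-\sum_{i=1}^{l}\pi_{-l}(p+i\hbar)\Bigr].
\]
Unitarity gives $J(p+\hbar)=J(p)$. So $J$ is constant and equals its mean, which is that of $\sum_ll\pi_l$, namely zero. Subtracting $J$ from $\sum_ll\pi_l$ leaves only differences of translates of the $\pi_l$. Hence $\sum_ll\pi_l=\nabla_pg$ with $\sup|g|\le\sum_ll^2a_l^2$. Summation by parts and Eq.~(\ref{rows}) give the same bound for row $0$. This proves the second half of Eq.~(\ref{input}).

\section{Spreading without noise}\label{periodic}

The theorems of Refs.~\cite{bourgain,shi} do not cover the cosine kick at large $k$, so we prove the auxiliary estimate that is needed. The first step uses subharmonicity in the manner of Herman \cite{herman}. The control of determinants by Weyl sums in the last step follows Shi and Wen \cite{shi}.

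On the ladder $p+n\hbar$, let $X|n\rangle=n|n\rangle$. Up to a phase, $U=U_p=e^{-i(pX+\hbar X^2/2)}e^{-ik\cos\widehat x}$. For Diophantine $\hbar$, every $k$, every $p$ and every $T\ge0$, we show that
\begin{equation}
|\langle n|U^T|0\rangle|\le Ce^{-c|n|}\qquad\text{for }|n|\ge C\ln^A(T+2).
\label{polylog}
\end{equation}

Translation by one site changes $e^{i\theta}U_p$ through the skew shift $(\theta,p)\mapsto(\theta-p-\hbar/2,\,p+\hbar)$. All positive powers of this map are uniquely ergodic \cite{furst}. Let $\tilde U$ be obtained by deleting from $\cos\widehat x$ the two bonds that leave the box $[-N,N]$. Traces and determinants of $\tilde U$ refer to this box.

Since $\cos\widehat x$ couples only neighbouring sites, conjugating $U^{\pm1}$ or $\tilde U^{\pm1}$ by $e^{\mu f(X)}$, with $f$ 1-Lipschitz and $\mu>0$, gives an operator of norm at most $\exp(|k|e^\mu)$. Propagation thus has finite speed, up to exponential tails. By Duhamel's formula, the entries of $U^{\pm1}-\tilde U^{\pm1}$ decay faster than any exponential as either index moves away from the ends of the box.

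\emph{Step 1: there is no ballistic motion.} By the mean ergodic theorem for $VF$, the operators $(U^{-t}XU^t-X)/t$ converge in the norm $\|\cdot\|$ as $t\to\pm\infty$. The limit $v$ is self-adjoint, is bounded by $|k|$ and has zero mean. The convergence is then strong on $L^2(dp;\ell^2)$. We prove that $v=0$.

Fix $\gamma>0$. For large $L$, put $N=\lceil(3|k|+2)L\rceil$, $y=\gamma/L^2$ and $S=N(N+1)/2$. Let $z_i$ be the eigenvalues of $Z=e^{-yX}\tilde U_p$ in the box. The determinant $\det(1-\lambda Z)$ is a Laurent polynomial in $\omega=e^{-y-ip}$. Its lowest term is $\pm\lambda^N(d_<-\lambda d_\le)\omega^{-S}$, where $d_<$ and $d_\le$ are the minors of $\tilde U_0$ on the sites $n<0$ and $n\le0$. Jensen's formula, applied in $\omega$ and then in $\lambda$, gives
\begin{equation}
\overline{\textstyle\sum_i\ln^+|z_i|}\ \ge\ yS+\ln|d_<| .
\label{jensen}
\end{equation}

By unitarity, $|d_<|^2=\det(1-\mathcal H_N^\dagger\mathcal H_N)$, where $\mathcal H_N$ is the block of the truncated kick leading from $n<0$ to $n\ge0$. As $N\to\infty$, this block converges in Hilbert--Schmidt norm to the corresponding block $\mathcal H$ of $e^{-ik\cos\widehat x}$. The factorization $e^{-ik\cos x}=e^{-ike^{ix}/2}e^{-ike^{-ix}/2}$ shows that the compression of the kick to a half-line is a product of two invertible triangular operators. Hence $\mathcal H$ has operator norm less than $1$, and $|d_<|\ge c$ for large $N$.

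In the other direction, Weyl's inequality between eigenvalues and singular values \cite{weyl} gives
\[
\sum_i\ln^+|z_i|\le\frac1{2L}\ln\det\bigl(1+Z^LZ^{L\dagger}\bigr).
\]
Interpolate with $M=e^{-y'X}\tilde UZ^t$, for $0\le y'\le y$ and $0\le t<L$, and set $\nu=MM^\dagger(1+MM^\dagger)^{-1}$. Since $0\le\nu\le1$,
\[
\tfrac12\,\partial_{y'}\ln\det(1+MM^\dagger)=-\mathrm{tr}\,X\nu\le S-\sum_{0<n\le L}n\,\nu_{nn}.
\]
Integrate over $y'$, sum over $t$ and compare with Eq.~(\ref{jensen}). The terms $yS$ cancel, leaving
\begin{equation}
\frac1L\sum_{t<L}\int_0^ydy'\sum_{0<n\le L}n\,\overline{\nu_{nn}}\ \le\ \frac{(2N+1)\ln2}{2L}-\ln|d_<|\ \le\ C,
\label{deficit}
\end{equation}
with $C$ independent of $\gamma$.

Now $M=e^{-y'X}e^{-yX_1}\cdots e^{-yX_t}\tilde U^{t+1}$, where $X_i=\tilde U^iX\tilde U^{-i}$ is extended by zero outside the box. Let $L\to\infty$ with $n/L\to a$, $t/L\to b$ and $i/L\to b'$, and translate site $n$ to the origin. The operators $X_i/L$ are uniformly bounded and converge strongly to $a-b'v$. It suffices to check this on basis vectors, and by finite speed these do not reach the ends of the box.

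The limits commute. By dominated convergence in the Dyson series, the ordered product of exponentials and its adjoint converge strongly to $e^{-\gamma b(a-bv/2)}$. Consequently
\[
\overline{\nu_{nn}}\ \to\ \overline{\langle0|\bigl(1+e^{2\gamma b(a-bv/2)}\bigr)^{-1}|0\rangle}\ \ge\ \tfrac12\,\mathrm{Prob}(v>2a/b),
\]
where the probability is the spectral measure of $v$ in $|0\rangle$, averaged over $p$. Fatou's lemma and Eq.~(\ref{deficit}) give
\[
\gamma\int_0^1\!\!\int_0^1a\,\mathrm{Prob}(v>2a/b)\,da\,db\le2C .
\]
As $\gamma$ is arbitrary, $v\le0$. As its mean is zero, $v=0$. In other words,
\begin{equation}
\mu_2(t)\equiv\overline{\|XU^t|0\rangle\|^2}=o(t^2)\qquad(t\to\pm\infty).
\label{subb}
\end{equation}

\emph{Step 2: decay at fixed damping.} We show that there is an $\epsilon>0$ such that, for all $p$ and all $|\lambda|=e^{-\epsilon}$,
\begin{equation}
|\langle n|(1-\lambda U^{\pm1})^{-1}|0\rangle|\le Ce^{-2\epsilon|n|}.
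\label{damped}
\end{equation}
We treat $U$ and $n>0$; the other cases are identical. Take $\epsilon=1/L$, with $L$ a large integer, and put $G=(1-\lambda U)^{-1}$ and $\psi=G|0\rangle$. Let $\Theta_i$ project onto $n\ge iL$. The numbers $f_i=\|\Theta_i\psi\|$, $i\in\mathbb Z$, are nonincreasing and at most $2L$.

For $i\ge0$, let $r_i(X)$ be the ramp that rises linearly from $0$ at $n=(i+1)L$ to $1$ at $n=(i+2)L$. Then $r_i\psi=\lambda G[r_i,U]\psi$. Cutting $\psi$ into $\Theta_i\psi$ and blocks of length $L$ to its left gives
\begin{equation}
f_{i+3}\le b_if_i+CL\sum_{l\ge1}e^{-lL}f_{i-l},
\label{rec}
\end{equation}
where $b_i$ is the operator norm of $\Theta_{i+3}G[r_i,U]$. It is a continuous function of $(\arg\lambda,p)$, evaluated along an orbit of the $L$th power of the skew shift.

We can write $[r_i,U]=\Omega^{1/2}\Omega'$, where $\Omega'$ has operator norm at most $C/L$. Here $\Omega$ is diagonal, with entries $e^{-d}$ at distance $d$ from the sloping part of the ramp. Bound $b_i$ by the Hilbert--Schmidt norm, use Parseval's identity in $\arg\lambda$, and apply Chebyshev's inequality to the sites with $d\le L/2$. By Eq.~(\ref{subb}), the average of $b_i^2$ over the torus is at most
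\[
\frac C{L^2}\sum_{t\ge0}e^{-2t/L}\Bigl(\frac{\mu_2(t)}{L}+e^{-L/2}\Bigr)\to0\qquad(L\to\infty).
\]

Call $i$ good if $b_i<e^{-13}$. For large $L$, this condition defines an open set of measure greater than $1/2$. Let $g(i)$ count the good indices in $[0,i-3]$. Unique ergodicity gives $g(i)\ge i/2-C$, uniformly on the torus. Induction now gives $f_i\le2Le^{-4g(i)}$. If $i$ is not good, use $f_{i+3}\le f_{i+2}$. If it is good, use Eq.~(\ref{rec}) and $g(i+3)\le g(i-l)+l+3$. This proves Eq.~(\ref{damped}).

\emph{Step 3: removal of the damping.} Let $Q(\lambda)=\det(1-\lambda\tilde U)$. Since $U-\tilde U$ has bounded trace norm,
\[
\mathrm{tr}\,\tilde U^t=\sum_{|n|\le N}e^{-it(pn+\hbar n^2/2)}\,d_t(p+n\hbar)+O(t),\qquad d_t(p)=\langle0|U_p^t|0\rangle .
\]
We have $|d_t'|\le\sum_{i\le t}\|XU^i|0\rangle\|\le|k|t^2$. So the Fourier coefficients of $d_t$ have absolute sum at most $Ct^2$. For any real $a$ and $1\le M\le N$, van der Corput's inequality and the Diophantine condition give
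\[
\Bigl|\sum_{|n|\le N}e^{-i(t\hbar n^2/2+an)}\Bigr|^2\le C\bigl(N^2/M+N(tM)^\kappa\bigr).
\]
Taking $M\approx N^{1/(\kappa+1)}$ yields $|\mathrm{tr}\,\tilde U^t|\le Ct^AN^{1-c}$.

Insert this into the series $\ln Q=-\sum_{t\ge1}\lambda^t\,\mathrm{tr}\,\tilde U^t/t$ and into that of the positive harmonic function $\mathcal P(\lambda)=\mathrm{Re}\,\mathrm{tr}[(1+\lambda\tilde U)(1-\lambda\tilde U)^{-1}]$. For some small $\beta>0$, we obtain
\[
\bigl|\ln|Q|\bigr|\le CN^{1-\beta},\qquad\mathcal P\le CN\qquad\text{for }|\lambda|\le1-N^{-\beta}.
\]
At larger radii $r<1$, Harnack's inequality gives $\mathcal P\le CN^{1-\beta}/(1-r)$. Since $r\,\partial_r\ln|Q|=(2N+1-\mathcal P)/2$, radial integration yields, for $T\ge2$,
\begin{equation}
\ln|Q(\lambda)|\ge-CN^{1-\beta}\ln T\qquad\text{on }|\lambda|=1-1/T .
\label{Q}
\end{equation}

Consider the vector $\chi(\lambda)=(U-\tilde U)(1-\lambda\tilde U)^{-1}|0\rangle$. The product $Q\chi$ is a polynomial in $\lambda$. Equation (\ref{damped}) and the resolvent identity give $\|\chi\|\le Ce^{-2\epsilon N}$ on $|\lambda|=e^{-\epsilon}$. The same bound holds on $|\lambda|=e^{\epsilon}$, because $(1-\lambda\tilde U)^{-1}=1-(1-\lambda^{-1}\tilde U^{-1})^{-1}$.

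On these two circles $|Q|$ equals $e^{o(N)}$ and $e^{2\epsilon N+o(N)}$ respectively, since $|Q(\lambda)|=|\lambda|^{2N+1}|Q(1/\lambda^*)|$. Hadamard's three-circle theorem and the maximum principle then give $\|Q\chi\|\le e^{-\epsilon N+o(N)}$ for $|\lambda|\le1$.

By Eq.~(\ref{Q}), it follows that $\|\chi\|\le e^{-\epsilon N/2}$ on $|\lambda|=1-1/T$ once $N\ge C\ln^{1/\beta}T$. Cauchy's formula gives $\|(U-\tilde U)\tilde U^t|0\rangle\|\le4e^{-\epsilon N/2}$ for all $0\le t\le T$. Summing over $t$,
\[
\|(U^T-\tilde U^T)|0\rangle\|\le4Te^{-\epsilon N/2}\le Ce^{-\epsilon N/4}.
\]
The vector $\tilde U^T|0\rangle$ stays in the box, so the choice $N=|n|-1$ proves Eq.~(\ref{polylog}). The cases $T=0,1$ are immediate.

\end{document}
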